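\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mvol}{\operatorname{mvol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ov}[1]{\overline{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

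\begin{document}

\title[A correlation formula for amoebas]{A correlation formula for amoebas and their minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a full-dimensional amoeba of a plane in $(\C^{\times})^{4}$ has volume at least $\pi^{4}/4$, with equality exactly for the translates of real planes. This determines the minimum in a problem of Mikhalkin, in the case that he singled out. For real $3$-planes in $(\C^{\times})^{6}$, we show that the minimum is $\pi^{6}/8$. Both bounds extend to multiHarnack varieties of any degree.

These results come from an exact formula, valid in every dimension, for an integral over the pairs of points of a half-dimensional subvariety of a torus. Its integrand measures the relative position of the two tangent spaces, and its value is an intersection number.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

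The amoeba of a subvariety of a complex torus is its image under the coordinatewise logarithm of the absolute value. Amoebas were introduced in \cite{GKZ94}, and their size is closely tied to real algebraic geometry. Passare and Rullg{\aa}rd bounded the area of the amoeba of a plane curve in terms of its Newton polygon \cite{PR04}, and Mikhalkin and Rullg{\aa}rd showed that the extremal curves are the Harnack curves \cite{MR01}.

In higher dimension, the natural setting is that of $n$-dimensional subvarieties of a torus of dimension $2n$. Their amoebas have finite volume \cite{MN13}, and Mikhalkin extended the Passare--Rullg{\aa}rd bound to them \cite{Mik17}. Even for linear spaces, this volume is poorly understood. The amoeba $\cA$ of a generic line in $(\C^{\times})^{2}$ has area $\pi^{2}/2$, but for an $n$-plane in general position the known estimate is
\begin{equation}\label{eq:known}
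\binom{2n}{n}^{-1}\pi^{2n}\le \vol(\cA)\le \frac{\pi^{2n}}{2},
\end{equation}
see \cite[\S 3.1]{Mik17} and \cite[\S 1.2]{Nis26b}. Mikhalkin asked for the minimal and the maximal value of this volume, pointing to $n=2$ as the first case to solve \cite[Problem~3.1]{Mik17}. Nisse has recently shown that the first inequality in \eqref{eq:known} is strict for $n\ge2$ \cite{Nis26b} and that the second is strict for $n=2$ \cite{Nis26a}, without changing the constants.

Here we find the minimal value for $n=2$ and, among real linear spaces, for $n=3$. The lower bound in \eqref{eq:known} comes from the largest possible number of points over a point of the amoeba. We estimate instead the mean square of this number.

To state the results, let $\T=(\C^{\times})^{2n}$ and let
\begin{displaymath}
\Log\colon \T\longrightarrow\R^{2n},\quad z\longmapsto(\log|z_{1}|,\dots,\log|z_{2n}|).
\end{displaymath}
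Let $V\subset\T$ be an irreducible closed subvariety of dimension $n$, possibly singular. We always assume that its amoeba $\cA(V)=\Log(V)$ has positive volume. We write $\ov V$ for the complex conjugate of $V$, and we say that $V$ is \emph{real} if $\ov V=V$. A \emph{translate} of $V$ is a subvariety $tV$ with $t\in\T$. Following \cite{Mik17}, we denote by $\alpha(V)$ the number of points of $V\cap t\ov V$ for generic $t\in\T$.

For $x\in\R^{2n}$, put $V_{x}=V\cap\Log^{-1}(x)$ and $N(x)=\#V_{x}$. The \emph{multivolume} of the amoeba satisfies
\begin{equation}\label{eq:mvol}
\mvol(V):=\int_{\R^{2n}}N(x)\,\dd x\le\pi^{2n}\alpha(V)
\end{equation}
by \cite[Lemma 6]{Mik17}, and $V$ is called \emph{multiHarnack} when equality holds. An \emph{$n$-plane} is the intersection of $\T$ with an affine subspace of $\C^{2n}$ of dimension $n$. Under our standing assumption, every $n$-plane is multiHarnack and has $\alpha(V)=1$ (Lemma \ref{lem:planes}).

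Our main result is the following.

\begin{theorem}\label{thm:surfaces}
Let $V\subset(\C^{\times})^{4}$ be a multiHarnack surface. Then
\begin{displaymath}
\vol(\cA(V))\ge\frac{\pi^{4}}{4}\,\alpha(V),
\end{displaymath}
with equality if $V$ is a translate of a real surface. If $V$ is a plane, then $\vol(\cA(V))\ge\pi^{4}/4$, with equality if and only if $V$ is a translate of a real plane.
\end{theorem}

The value $\pi^{4}/4$ for real planes was known \cite{NP17,Nis26a}, and is due to the fact that their amoebas are covered exactly four times. For other planes, the function $N$ can exceed $4$, and so the theorem does not follow from a pointwise bound.

\begin{example}\label{exm:six}
Let $\omega$ be a primitive cube root of unity, and let $V$ be the plane
\begin{displaymath}
z_{3}=1+z_{1}+z_{2},\quad z_{4}=1+\omega z_{1}+\omega^{2}z_{2}.
\end{displaymath}
Its six points with $(z_{1},z_{2})=(\omega^{k},\omega^{l})$ and $k+l\not\equiv0\pmod 3$ correspond to the classical biunimodular sequences of length $3$. All of them have absolute values $(1,1,\sqrt3,\sqrt3)$. At each of them, the differentials of $|z_{3}|^{2}$ and $|z_{4}|^{2}$ with respect to the arguments of $z_{1}$ and $z_{2}$ are nonzero multiples of two different vectors among $(1,1)$, $(-2,1)$ and $(1,-2)$. Hence $\Log|_{V}$ is a local diffeomorphism at these points, and $N\ge6$ on a nonempty open set. Nevertheless, Theorem \ref{thm:surfaces} shows that the mean value of $N$ on $\cA(V)$ is at most $4$.
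\end{example}

In dimension three, we obtain the sharp bound for real varieties. For the others, we replace the constant $\binom63=20$ in \eqref{eq:known} by $8+4\sqrt3<15$.

\begin{theorem}\label{thm:threefolds}
Let $V\subset(\C^{\times})^{6}$ be a multiHarnack threefold.
\begin{enumerate}
\item\label{item:real3} If $V$ is a translate of a real threefold, then $\vol(\cA(V))\ge\pi^{6}\alpha(V)/8$, with equality if and only if $N=8$ almost everywhere on $\cA(V)$. The minimal volume of the amoeba of a real $3$-plane is $\pi^{6}/8$.
\item\label{item:complex3} In general, $\vol(\cA(V))\ge\pi^{6}\alpha(V)/(8+4\sqrt3)$.
\end{enumerate}
\end{theorem}

Both theorems are consequences of an inequality that holds for every $n$ and every $V$. For almost all $x$, near each point $p\in V_{x}$ the arguments of the coordinates are functions of $x$, and their Jacobian matrix $J_{p}$ satisfies $J_{p}^{2}=-1$. Given two such points, there is a monic real polynomial $\chi_{p,q}$ of degree $n$ with
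\begin{displaymath}
\det(J_{p}+\zeta J_{q})=(2\zeta)^{n}\,\chi_{p,q}\Big(\frac{\zeta+\zeta^{-1}}{2}\Big)\quad\text{ for } \zeta\in\C^{\times},
\end{displaymath}
see \S\ref{sec:pairs}.

\begin{theorem}\label{thm:inequality}
Let $n\ge1$ and let $V\subset(\C^{\times})^{2n}$ be as above. For all $c\in[-1,1]$,
\begin{displaymath}
\int_{\R^{2n}}\sum_{p,q\in V_{x}}|\chi_{p,q}(c)|\,\dd x\le2^{n}\pi^{2n}\alpha(V).
\end{displaymath}
\end{theorem}

Taking $c=1$ and keeping only the terms with $p=q$ gives back \eqref{eq:mvol}. The other terms control the number of pairs of sheets of the amoeba. In arbitrary dimension, this has the following consequence.

\begin{corollary}\label{cor:general}
With notation as in Theorem \ref{thm:inequality},
\begin{displaymath}
\int_{\R^{2n}}N^{2}\,\dd x\le\binom{2n}{n}\pi^{2n}\alpha(V)
\quad\text{ and }\quad
\vol(\cA(V))\ge\frac{\mvol(V)^{2}}{\binom{2n}{n}\pi^{2n}\alpha(V)}.
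\end{displaymath}
If $V$ is multiHarnack, then $N\le\binom{2n}{n}$ almost everywhere, whatever the degree of $V$.
\end{corollary}

We do not solve the whole of Mikhalkin's problem. The maximal value remains unknown, and so does the minimal value for non-real $3$-planes and for $n\ge4$. Remark \ref{rem:limits} explains where the method stops.

For $n=1$, Theorem \ref{thm:inequality} amounts to the estimate of the Monge--Amp\`ere measure of the Ronkin function in \cite{PR04}, which is our model. In higher codimension, we replace this measure by a one-parameter family of invariant differential forms on $V\times V$. An argument with quaternions shows that these forms are nonnegative. One of them is the pullback of the Haar measure under the map $(p,q)\mapsto p/\ov q$, of degree $\alpha(V)$. An analysis along the boundary of a compactification then shows that they all have the same integrals (Theorem~\ref{thm:formula}).

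In \S\ref{sec:prelim} we fix the notation and collect some facts on amoebas and on logarithmic forms. In \S\ref{sec:pairs} we study the polynomial attached to a pair of complex structures. In \S\ref{sec:formula} we establish the correlation formula and deduce the results stated above. Finally, \S\ref{sec:examples} relates them to earlier work and gives more examples.

\section{Preliminaries}\label{sec:prelim}

We set $d=2n$. Products, quotients and conjugates of vectors are taken coordinatewise. We write $\log z_{j}=x_{j}+\ii\theta_{j}$ for the logarithmic coordinates of $\T$, and we use them to identify its tangent spaces with $\C^{d}$.

\subsection{Linear complex structures}\label{sec:structures}

A \emph{complex structure} on $\R^{d}$ is a real matrix $J$ with $J^{2}=-1$. It has determinant $1$. We set $\varepsilon(J)=1$ if the bases of the form $(v_{1},Jv_{1},\dots,v_{n},Jv_{n})$ are positively oriented, and $\varepsilon(J)=-1$ otherwise. Hence $\varepsilon(-J)=(-1)^{n}\varepsilon(J)$. The graph
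\begin{displaymath}
T_{J}=\{\xi+\ii J\xi\mid\xi\in\R^{d}\}\subset\C^{d}
\end{displaymath}
is the eigenspace of $J$ for the eigenvalue $-\ii$. We have that $T_{-J}=\ov{T_{J}}$ and $\C^{d}=T_{J}\oplus\ov{T_{J}}$.

The map $J\mapsto T_{J}$ identifies the complex structures with the $n$-dimensional complex subspaces $T\subset\C^{d}$ for which $\re\colon T\to\R^{d}$ is bijective. These form an open subset of the Grassmannian. Under $\re$, the multiplication by $\ii$ on $T_{J}$ corresponds to $-J$.

\subsection{The sheets of an amoeba}\label{sec:sheets}

For a smooth point $p\in V$, let $T_{p}\subset\C^{d}$ be its tangent space. The differential of $\Log|_{V}$ at $p$ is $\re\colon T_{p}\to\R^{d}$. Let $V^{\circ}$ be the open set of smooth points where this map is bijective. It is nonempty by Sard's theorem, because $\vol(\cA(V))>0$. The smooth locus of $V$ is connected and the Jacobian of $\Log$ is real analytic on it, and so $V^{\circ}$ has full measure in this locus. We denote by $m$ the measure on $V^{\circ}$ given by $|\dd x_{1}\wedge\dots\wedge\dd x_{d}|$.

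For $p\in V^{\circ}$, let $J_{p}$ be the complex structure with graph $T_{p}$, and put $\varepsilon_{p}=\varepsilon(J_{p})$. Thus $\dd\theta=J_{p}\,\dd x$ on $T_{p}$. With respect to the complex orientation of $V$, the local degree of $\Log|_{V}$ at $p$ is $(-1)^{n}\varepsilon_{p}$.

Set $U=\R^{d}\setminus\Log(V\setminus V^{\circ})$. Since $\Log|_{V}$ is proper, $U$ is open, and $\Log|_{V}$ is a finite covering over each component of $U$. The complement of $U$ has measure zero, by Sard's theorem and because the singular locus of $V$ has real dimension at most $d-2$.

The next two lemmas are due to Mikhalkin \cite[Corollary 7 and Proposition 8]{Mik17}. We recall the arguments, to show that they cover singular varieties and planes in special position.

\begin{lemma}\label{lem:degree}
For $x\in U$, exactly half of the points $p\in V_{x}$ have $\varepsilon_{p}=1$.
\end{lemma}

\begin{proof}
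Take a resolution of singularities of $V$ that is an isomorphism over the smooth locus. Its composition with $\Log$ is a proper smooth map of connected oriented manifolds of dimension $d$. This map is not surjective by \eqref{eq:mvol}, and so its degree is zero. Computing this degree at the regular value $x$ gives $\sum_{p\in V_{x}}\varepsilon_{p}=0$.
\end{proof}

\begin{lemma}\label{lem:planes}
An $n$-plane $V$ whose amoeba has positive volume is multiHarnack, and $\alpha(V)=1$.
\end{lemma}

\begin{proof}
We have that $\alpha(V)>0$ by \eqref{eq:mvol}. Since $V\cap t\ov V$ is an open subset of an affine subspace, $\alpha(V)=1$. The compact torus $(S^{1})^{d}$ meets every proper subvariety of $\T$ in a null set. Hence, for almost all $t\in(S^{1})^{d}$, the set $V\cap t\ov V$ is a single point, which must be fixed by the involution $z\mapsto t\ov z$. In other words, almost every point of $(\R/\pi\Z)^{d}$ is the argument modulo $\pi$ of exactly one point of $V$. By \cite[Corollary 5]{Mik17}, $\mvol(V)$ is the integral over $(\R/\pi\Z)^{d}$ of the number of such points, and so it equals $\pi^{d}$.
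\end{proof}

\subsection{Logarithmic charts}\label{sec:charts}

On $\T\times\T$, we mark the coordinates of the second factor with a prime, and we set $y=x-x'$. We use the sup norm on $\R^{d}$.

Let $Z$ be the closure of the image of $V\times V$ under the embedding $(p,q)\mapsto(p,q,p/q)$ into $(\P^{1})^{3d}$. By Hironaka's theorem \cite{Hir64}, there is a smooth projective variety $X$ of dimension $d$ with a birational morphism to $Z$, such that the preimage $D$ of $Z\setminus(V\times V)$ is a divisor with simple normal crossings. Put $X^{\circ}=X\setminus D$. The map $X^{\circ}\to V\times V$ is proper and birational, the functions $z_{j}$ and $z'_{j}$ are units on $X^{\circ}$, and each $z_{j}/z'_{j}$ extends to a morphism $X\to\P^{1}$.

We cover $X$ by finitely many closed unit polydiscs $\Delta$, each with coordinates $t_{1},\dots,t_{d}$ defined on a neighborhood of it, such that $D=\{t_{1}\cdots t_{r}=0\}$ for some $0\le r\le d$ and
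\begin{displaymath}
z_{j}=u_{j}\prod_{i=1}^{r}t_{i}^{\rho_{i,j}},\qquad z'_{j}=u'_{j}\prod_{i=1}^{r}t_{i}^{\rho'_{i,j}}.
\end{displaymath}
Here $\rho_{i},\rho'_{i}\in\Z^{d}$, and $u_{j},u'_{j}$ are holomorphic functions without zeros. An index $i\le r$ is \emph{horizontal} if $\rho_{i}=\rho'_{i}$, and \emph{vertical} otherwise.

Since $z_{j}/z'_{j}$ is a morphism at $t=0$, for fixed $j$ the integers $\rho_{i,j}-\rho'_{i,j}$ do not take both signs. Hence there is a constant $C$ such that, on $\Delta\setminus D$,
\begin{equation}\label{eq:vertical}
\big|\log|t_{i}|\big|\le\|y\|+C\quad\text{ for every vertical index } i.
\end{equation}

Set $\lambda_{i}=\dd t_{i}/t_{i}$ for $i\le r$ and $\lambda_{i}=\dd t_{i}$ for $i>r$. Then
\begin{displaymath}
\frac{\dd z_{j}}{z_{j}}=\sum_{i=1}^{d}a_{j,i}(t)\lambda_{i},\qquad\frac{\dd z'_{j}}{z'_{j}}=\sum_{i=1}^{d}a'_{j,i}(t)\lambda_{i}
\end{displaymath}
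for two $d\times d$ matrices $a(t)$ and $a'(t)$ that are holomorphic on $\Delta$. They have the following properties, where $e_{1},\dots,e_{d}$ denotes the standard basis of $\C^{d}$.
\begin{enumerate}
\item[(a)] Both matrices have rank at most $n$ for all $t\in\Delta$. Indeed, $z$ and $z'$ take values in the $n$-dimensional variety $V$, and so their minors of size $n+1$ vanish identically.
\item[(b)] If $i\le r$ and $t_{i}=0$, then $a(t)e_{i}=\rho_{i}$ and $a'(t)e_{i}=\rho'_{i}$. Indeed, $a_{j,i}=\rho_{i,j}+t_{i}u_{j}^{-1}\partial u_{j}/\partial t_{i}$, and similarly for $a'$.
\end{enumerate}

Let $\Omega$ be a translation invariant form of degree $2d$ on $\T\times\T$, that is, a complex-valued alternating $\R$-multilinear form on $\C^{d}\times\C^{d}$. Its pullback to $\Delta\setminus D$ is
\begin{displaymath}
f(t)\,\re\lambda_{1}\wedge\im\lambda_{1}\wedge\dots\wedge\re\lambda_{d}\wedge\im\lambda_{d},
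\end{displaymath}
where $f(t)$ is the value of $\Omega$ on the images of $e_{1},\ii e_{1},\dots,e_{d},\ii e_{d}$ under the linear map $(a(t),a'(t))$. This function is smooth on the whole of $\Delta$. We call it the \emph{density} of $\Omega$ in the chart.

\begin{lemma}\label{lem:growth}
Let $\Omega$ be as above and $R\ge1$.
\begin{enumerate}
\item\label{item:finite} Suppose that, in every chart, the density of $\Omega$ vanishes on $\{t_{i}=0\}$ for every horizontal index $i$. Then $\Omega$ is absolutely integrable on $X^{\circ}\cap\{\|y\|\le R\}$.
\item\label{item:small} Suppose in addition that the density vanishes at $t=0$ in every chart with $r=d$. Then the integral of $|\Omega|$ over this set is $O(R^{d-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chart. Let $H$ be its set of horizontal indices and $v$ its number of vertical indices. The density $f$ is bounded and Lipschitz on $\Delta$, so that $|f|=O(|t_{i}|)$ for each $i\in H$, and therefore
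\begin{displaymath}
|f|=O\Big(\prod_{i\in H}|t_{i}|^{1/d}\Big).
\end{displaymath}
For $i\le r$ we have that $\re\lambda_{i}\wedge\im\lambda_{i}=\dd\log|t_{i}|\wedge\dd\arg t_{i}$. When integrating this bound, each variable with $i\in H$ or $i>r$ contributes a finite factor. By \eqref{eq:vertical}, each vertical variable contributes a factor $O(R)$. Hence the integral over the chart is $O(R^{v})$, which proves \eqref{item:finite}.

For \eqref{item:small}, only the case $v=r=d$ remains. Then $f(0)=0$, and so $|f|=O(\sum_{i}|t_{i}|)$. Each term of this sum has integral $O(R^{d-1})$.
\end{proof}

\section{Basic properties of pairs of complex structures}\label{sec:pairs}

This section contains the linear algebra that we need. Let $J$ and $J'$ be complex structures on $\R^{d}$, with graphs $T$ and $T'$. For $\zeta\in\C^{\times}$,
\begin{displaymath}
J(J+\zeta J')J'=-\zeta(J+\zeta^{-1}J').
\end{displaymath}
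Taking determinants, we see that the real Laurent polynomial $\zeta^{-n}\det(J+\zeta J')$ is invariant under $\zeta\mapsto\zeta^{-1}$. Its leading term is $\zeta^{n}$. Hence there is a unique monic real polynomial $\chi_{J,J'}$ of degree $n$ such that
\begin{equation}\label{eq:chi}
\det(J+\zeta J')=(2\zeta)^{n}\chi_{J,J'}(c)\quad\text{ with }c=\frac{\zeta+\zeta^{-1}}{2}.
\end{equation}
It follows from this definition that
\begin{equation}\label{eq:special}
\chi_{J,J}(c)=(c+1)^{n}\quad\text{ and }\quad\chi_{J,-J'}(c)=(-1)^{n}\chi_{J,J'}(-c).
\end{equation}
The kernels of $J+J'$ and $J-J'$ in $\R^{d}$ are the real parts of $T\cap\ov{T'}$ and $T\cap T'$, respectively. Therefore
\begin{equation}\label{eq:incidence}
\chi_{J,J'}(1)=0\iff T\cap\ov{T'}\ne0,\qquad\chi_{J,J'}(-1)=0\iff T\cap T'\ne0.
\end{equation}

\begin{proposition}\label{prop:sign}
For all $c\in[-1,1]$, we have that $\varepsilon(J)\varepsilon(J')\chi_{J,J'}(c)\ge0$.
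\end{proposition}

\begin{proof}
Set $\chi=\chi_{J,J'}$ and $A=-(JJ'+J'J)/2$. This matrix commutes with both $J$ and $J'$. With $c$ and $\zeta$ as in \eqref{eq:chi}, we have that $(J+\zeta J')^{2}=-2\zeta(c+A)$, and so
\begin{equation}\label{eq:square}
\chi(c)^{2}=\det(c+A).
\end{equation}

Let $c_{0}\in(-1,1)$ and consider the subspaces $E_{k}=\ker(c_{0}+A)^{k}\subset\R^{d}$. They are stable under $J$ and $J'$, and the relation $JJ'+J'J=2c_{0}$ holds on each quotient $E_{k+1}/E_{k}$. On this quotient, the operator
\begin{displaymath}
K=\frac{J'+c_{0}J}{\sqrt{1-c_{0}^{2}}}
\end{displaymath}
satisfies $K^{2}=-1$ and $JK=-KJ$. Thus $E_{k+1}/E_{k}$ is a vector space over the quaternions, and its real dimension is divisible by $4$. The multiplicity of $c_{0}$ as a root of $\det(c+A)$ is the sum of these dimensions. By \eqref{eq:square}, its multiplicity as a root of $\chi$ is even. Hence $\chi$ does not change sign on $[-1,1]$.

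Suppose first that $\chi(1)\ne0$. Then $S=J+J'$ is invertible, and $SJ=J'S$. It follows that $\varepsilon(J)\varepsilon(J')$ is the sign of $\det(S)=2^{n}\chi(1)$, which proves the statement in this case. By \eqref{eq:incidence}, the condition $\chi(1)\ne0$ means that $T'$ is transversal to $\ov T$, and this holds on a dense subset of the Grassmannian. Since $\varepsilon$ is locally constant, the general case follows by continuity.
\end{proof}

\begin{corollary}\label{cor:one}
Suppose that $\chi_{J,J'}$ has at least $n-1$ roots in $\{1,-1\}$, counted with multiplicity. Then $|\chi_{J,J'}(0)|\ge1$.
\end{corollary}

\begin{proof}
The remaining root is real. It cannot lie in $(-1,1)$, because the polynomial would change sign there.
\end{proof}

The proof of the next result is a quantitative form of Lov\'asz's exterior algebra argument for the two families theorem \cite{Lov77}.

\begin{proposition}\label{prop:rank}
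Let $J_{1},\dots,J_{N}$ be complex structures on $\R^{d}$. Then
\begin{displaymath}
2^{n}N^{2}\le\binom{2n}{n}\sum_{k,l=1}^{N}|\chi_{J_{k},J_{l}}(1)|.
\end{displaymath}
\end{proposition}

\begin{proof}
Let $T_{k}$ be the graph of $J_{k}$. Identify $\bigwedge^{d}\C^{d}$ with $\C$, and choose a generator $P_{k}$ of $\bigwedge^{n}T_{k}$ with $|P_{k}\wedge\ov{P_{k}}|=1$. Set
\begin{displaymath}
g_{k,l}=\frac{P_{k}\wedge\ov{P_{l}}}{P_{l}\wedge\ov{P_{l}}}.
\end{displaymath}
The projection onto $T_{l}$ along $\ov{T_{l}}$ sends $P_{k}$ to $g_{k,l}P_{l}$. On $T_{k}$, the real matrix $S=J_{k}+J_{l}$ acts as $-\ii+J_{l}$, which is $-2\ii$ times this projection. Hence $S$ sends $P_{k}\wedge\ov{P_{k}}$ to $4^{n}|g_{k,l}|^{2}P_{l}\wedge\ov{P_{l}}$, and so
\begin{displaymath}
|\chi_{J_{k},J_{l}}(1)|=2^{-n}|\det(S)|=2^{n}|g_{k,l}|^{2}.
\end{displaymath}
The matrix $(g_{k,l})$ has trace $N$ and rank at most $\dim\bigwedge^{n}\C^{d}=\binom{2n}{n}$. Its trace is bounded by the sum of its singular values. By the Cauchy--Schwarz inequality, $N^{2}\le\binom{2n}{n}\sum_{k,l}|g_{k,l}|^{2}$, as required.
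\end{proof}

\section{The correlation formula}\label{sec:formula}

We keep the notation of \S\ref{sec:prelim} and, for $p,q\in V^{\circ}$, we write $\chi_{p,q}=\chi_{J_{p},J_{q}}$. We begin with an exact formula, in which $p$ and $q$ need not lie over the same point of the amoeba.

\begin{theorem}\label{thm:formula}
Let $\varphi$ be a smooth function on $\R^{d}$ with compact support. For all $c\in[-1,1]$,
\begin{displaymath}
\int_{V^{\circ}\times V^{\circ}}\varphi(\Log p-\Log q)\,|\chi_{p,q}(c)|\,\dd m(p)\,\dd m(q)=2^{n}\pi^{2n}\alpha(V)\int_{\R^{d}}\varphi.
\end{displaymath}
\end{theorem}

For $\zeta\in\C^{\times}$, consider the invariant forms on $\T\times\T$ given by
\begin{displaymath}
\dd y=\dd y_{1}\wedge\dots\wedge\dd y_{d}\quad\text{ and }\quad\eta_{\zeta}=\bigwedge_{j=1}^{d}(\dd\theta_{j}+\zeta\,\dd\theta'_{j}).
\end{displaymath}

\begin{lemma}\label{lem:vanishing}
Let $\zeta\in\C^{\times}$.
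\begin{enumerate}
\item\label{item:horizontal} Let $\beta$ be a form of degree $d$ with constant coefficients in the differentials $\dd x_{j}$ and $\dd x'_{j}$. Then $\beta\wedge\eta_{\zeta}$ satisfies the hypothesis of Lemma \ref{lem:growth}\eqref{item:finite}.
\item\label{item:corner} The form $\dd y\wedge(\eta_{\zeta}-\zeta^{n}\eta_{1})$ satisfies both hypotheses of Lemma \ref{lem:growth}.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{item:horizontal}, we can assume that $\beta$ is a product of $d$ of these differentials. Fix a chart, a horizontal index $i$ and a point $t$ with $t_{i}=0$. If $(a(t),a'(t))$ is not injective, then the density vanishes at $t$.

Otherwise, let $W$ and $W'$ be the images of $a(t)$ and $a'(t)$. By property (a) in \S\ref{sec:charts}, the map $(a(t),a'(t))$ is an isomorphism onto $W\times W'$. By property (b), it sends $e_{i}$ to $(\rho,\rho)$ with $\rho=\rho_{i}=\rho'_{i}$. So $\rho$ is a nonzero real vector of $W\cap W'$, and we can complete $w=(\ii\rho,0)$ and $w'=(0,\ii\rho)$ to a real basis of $W\times W'$. The value of $\beta\wedge\eta_{\zeta}$ on this basis is the determinant of the values of its $2d$ factors. The factors of $\beta$ vanish on both $w$ and $w'$, whereas the $j$-th factor of $\eta_{\zeta}$ takes on them the values $\rho_{i,j}$ and $\zeta\rho_{i,j}$. Two columns of the determinant are proportional, and so the density vanishes at $t$ in this case too.

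For \eqref{item:corner}, the first hypothesis holds by \eqref{item:horizontal}. Fix a chart with $r=d$. By properties (a) and (b), the matrices $a(0)$ and $a'(0)$ are real and have rank at most $n$. Under $(a(0),a'(0))$, the form $\dd\theta_{j}$ pulls back to the functional $\xi\mapsto\sum_{i}a_{j,i}(0)\im\xi_{i}$. Hence a product of more than $n$ of the $\dd\theta_{j}$'s pulls back to zero, and the same holds for the $\dd\theta'_{j}$'s. In $\eta_{\zeta}-\zeta^{n}\eta_{1}$, the monomials with exactly $n$ factors of each kind cancel. Every other monomial has more than $n$ factors of one kind, and so the density vanishes at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Give $X^{\circ}$ its complex orientation and set
\begin{displaymath}
I_{\zeta}(\varphi)=\int_{X^{\circ}}\varphi(y)\,\dd y\wedge\eta_{\zeta}.
\end{displaymath}
By Lemmas \ref{lem:vanishing}\eqref{item:horizontal} and \ref{lem:growth}\eqref{item:finite}, this integral converges absolutely and defines a distribution on $\R^{d}$.

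We first show that this distribution is constant. Fix $j$, let $\gamma$ be the product of the $\dd y_{k}$'s with $k\ne j$, and put $\omega=\varphi(y)\,\gamma\wedge\eta_{\zeta}$. Then
\begin{displaymath}
\dd\omega=\pm(\partial_{j}\varphi)(y)\,\dd y\wedge\eta_{\zeta}.
\end{displaymath}
Let $\kappa$ be a smooth function on $\R^{d}$ with compact support, equal to $1$ near the origin. Both $x$ and $x'$ are bounded on the support of $\kappa(x/R)\,\omega$, and so this support is a compact subset of $X^{\circ}$. By Stokes' theorem,
\begin{displaymath}
\int_{X^{\circ}}\kappa(x/R)\,\dd\omega=-\frac1R\sum_{l=1}^{d}\int_{X^{\circ}}(\partial_{l}\kappa)(x/R)\,\varphi(y)\,\dd x_{l}\wedge\gamma\wedge\eta_{\zeta}.
\end{displaymath}
The same two lemmas, applied with $\beta=\dd x_{l}\wedge\gamma$, show that the integrals on the right are bounded independently of $R$. Letting $R\to\infty$ and using dominated convergence on the left, we get $I_{\zeta}(\partial_{j}\varphi)=0$. Since this holds for all $j$ and $\varphi$, there is $C_{\zeta}\in\C$ such that
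\begin{displaymath}
I_{\zeta}(\varphi)=C_{\zeta}\int_{\R^{d}}\varphi\quad\text{ for all }\varphi.
\end{displaymath}

Next we compare these constants. Take $\varphi$ with integral $1$, and apply $I_{\zeta}-\zeta^{n}I_{1}$ to the function $y\mapsto\varphi(y/R)$. The result is $(C_{\zeta}-\zeta^{n}C_{1})R^{d}$. On the other hand, it is $O(R^{d-1})$ by Lemmas \ref{lem:vanishing}\eqref{item:corner} and \ref{lem:growth}\eqref{item:small}. Hence
\begin{equation}\label{eq:constants}
C_{\zeta}=\zeta^{n}C_{1}.
\end{equation}

Now choose $\zeta$ with $|\zeta|=1$ and $\re\zeta=c$. Up to null sets, $X^{\circ}$ is identified with $V^{\circ}\times V^{\circ}$, where $(x,x')$ are local coordinates. At a point $(p,q)$,
\begin{displaymath}
\dd y\wedge\eta_{\zeta}=\det\begin{pmatrix}1&-1\\ J_{p}&\zeta J_{q}\end{pmatrix}\dd x\wedge\dd x'=\det(J_{p}+\zeta J_{q})\,\dd x\wedge\dd x',
\end{displaymath}
and the sign of $\dd x\wedge\dd x'$ with respect to the complex orientation is $\varepsilon_{p}\varepsilon_{q}$. By \eqref{eq:chi} and Proposition \ref{prop:sign},
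\begin{equation}\label{eq:positive}
I_{\zeta}(\varphi)=(2\zeta)^{n}\int_{V^{\circ}\times V^{\circ}}\varphi(\Log p-\Log q)\,|\chi_{p,q}(c)|\,\dd m(p)\,\dd m(q).
\end{equation}

In particular, the form $\dd y\wedge\eta_{1}$ is nonnegative. It is the pullback of the Haar form $\dd x\wedge\dd\theta$ of $\T$ under the map $(p,q)\mapsto p/\ov q$. The fiber of this map over $t$ is in bijection with $V\cap t\ov V$. For almost all $t$, it consists of $\alpha(V)$ points, all of them in $V^{\circ}\times V^{\circ}$. The change of variables formula then gives $C_{1}=(2\pi)^{2n}\alpha(V)$. Together with \eqref{eq:constants} and \eqref{eq:positive}, this implies the statement.
\end{proof}

We can now deduce the results in \S\ref{sec:intro}.

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
The function
\begin{displaymath}
G(x,x')=\sum_{p\in V_{x}}\sum_{q\in V_{x'}}|\chi_{p,q}(c)|
\end{displaymath}
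is continuous and nonnegative on $U\times U$. Let $K\subset U$ be compact. For $\delta>0$, let $\varphi_{\delta}\ge0$ be a smooth function with integral $1$, supported in the ball of radius $\delta$. By Theorem \ref{thm:formula},
\begin{displaymath}
\int_{K}\int_{U}\varphi_{\delta}(x-x')\,G(x,x')\,\dd x'\,\dd x\le2^{n}\pi^{2n}\alpha(V).
\end{displaymath}
As $\delta\to0$, the left-hand side tends to $\int_{K}G(x,x)\,\dd x$. We conclude by letting $K$ exhaust $U$.
\end{proof}

\begin{lemma}\label{lem:harnack}
Suppose that $V$ is multiHarnack. Then $\chi_{p,q}(1)=0$ for all $x\in U$ and all distinct $p,q\in V_{x}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:inequality} with $c=1$. By \eqref{eq:special}, the terms with $p=q$ contribute $2^{n}\mvol(V)$, which already equals the right-hand side. So the sum of the other terms vanishes almost everywhere on $U$ and, being continuous, everywhere on $U$.
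\end{proof}

To pass from the second moment of $N$ to the volume, we use the Cauchy--Schwarz inequality
\begin{equation}\label{eq:cs}
\mvol(V)^{2}\le\vol(\cA(V))\int_{\R^{d}}N^{2}\,\dd x.
\end{equation}
It is an equality if and only if $N$ is constant almost everywhere on $\cA(V)$.

\begin{proof}[Proof of Corollary \ref{cor:general}]
Apply Proposition \ref{prop:rank} to the complex structures $J_{p}$, $p\in V_{x}$, and integrate over $x\in U$. Theorem \ref{thm:inequality} with $c=1$ gives the first inequality, and \eqref{eq:cs} gives the second. If $V$ is multiHarnack then, by Lemma \ref{lem:harnack}, the sum in Proposition \ref{prop:rank} equals $2^{n}N(x)$. Hence $N(x)\le\binom{2n}{n}$ for all $x\in U$.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $V$ be multiHarnack. Suppose either that $n=2$, or that $n=3$ and $V$ is real. Then
\begin{equation}\label{eq:moment}
\int_{\R^{d}}N^{2}\,\dd x\le2^{n}\mvol(V)\quad\text{ and }\quad\vol(\cA(V))\ge2^{-n}\mvol(V).
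\end{equation}
The second inequality is an equality if and only if $N=2^{n}$ on $\cA(V)\cap U$. In that case, $|\chi_{p,q}(0)|=1$ for all $x\in U$ and $p,q\in V_{x}$.
\end{proposition}

\begin{proof}
Let $x\in U$ and $p,q\in V_{x}$. We claim that $\chi_{p,q}$ has at least $n-1$ roots in $\{1,-1\}$. For $q=p$, this follows from \eqref{eq:special}. For $q\ne p$, Lemma \ref{lem:harnack} gives the root $1$, which suffices when $n=2$.

Let $n=3$, with $V$ real and $q\ne p$. Then $\ov q\in V_{x}$ and $J_{\ov q}=-J_{q}$. If $\ov q=p$, then $\chi_{p,q}(c)=(c-1)^{3}$ by \eqref{eq:special}. Otherwise, \eqref{eq:special} and Lemma \ref{lem:harnack} give $\chi_{p,q}(-1)=-\chi_{p,\ov q}(1)=0$, which is a second root. This proves the claim.

By Corollary \ref{cor:one}, we have that $|\chi_{p,q}(0)|\ge1$ for each of the $N(x)^{2}$ pairs $(p,q)$. Theorem \ref{thm:inequality} with $c=0$ gives the first inequality in \eqref{eq:moment}, and \eqref{eq:cs} gives the second.

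If the second inequality is an equality, then so are all the inequalities used to obtain it. Hence $N$ is constant on $\cA(V)$, necessarily equal to $2^{n}$, and $|\chi_{p,q}(0)|=1$. These statements hold for almost all $x$ and, by continuity, for all $x\in U$. Conversely, if $N=2^{n}$ on $\cA(V)\cap U$, then $\mvol(V)=2^{n}\vol(\cA(V))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
The inequalities follow from Proposition \ref{prop:moment} and Lemma \ref{lem:planes}.

Translating $V$ changes neither $\alpha(V)$ nor the volume and multivolume of its amoeba. Suppose that $V$ is real and let $x\in\cA(V)\cap U$. Conjugation acts on $V_{x}$, and $J_{\ov p}=-J_{p}$. This action has no fixed point and, since $n=2$, it preserves the signs $\varepsilon_{p}$. By Lemma \ref{lem:degree}, $N(x)$ is divisible by $4$. By Corollary \ref{cor:general}, $N(x)\le6$. Hence $N(x)=4$, and equality holds.

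Conversely, let $V$ be a plane with $\vol(\cA(V))=\pi^{4}/4$, and let $x\in\cA(V)\cap U$. By Proposition \ref{prop:moment} and Lemma \ref{lem:degree}, the fiber $V_{x}$ consists of two points $p_{1},p_{2}$ of sign $1$ and two points $p_{3},p_{4}$ of sign $-1$. Write $T_{k}=T_{p_{k}}$. We will show that $T_{2}=\ov{T_{1}}$.

For $k=1,2$, we have that $\chi_{p_{k},p_{3}}(c)=(c-1)(c+b)$ with $b=\pm1$, by Lemma \ref{lem:harnack} and Proposition \ref{prop:moment}. This polynomial is nonpositive on $[-1,1]$ by Proposition \ref{prop:sign}, and so $b=1$. By \eqref{eq:incidence},
\begin{equation}\label{eq:meet}
T_{1}\cap T_{3}\ne0\quad\text{ and }\quad T_{2}\cap T_{3}\ne0.
\end{equation}

The points $p_{1},p_{2},p_{3}$ do not lie on a complex line. Otherwise, this line would be contained in the closure of $V$, and the zero of each nonconstant coordinate on it would be equidistant from the three points. All these zeros would then be the center of the circle through the three points, and this circle would be contained in the finite set $V_{x}$.

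For $k\ne l$, set $v_{k,l}=(p_{l}-p_{k})/p_{k}$. This vector lies in $T_{k}$ because $V$ is a plane, and $\ov{v_{k,l}}=v_{l,k}$ because the coordinates of $p_{l}/p_{k}$ have absolute value $1$. Thus $v_{k,l}\in T_{k}\cap\ov{T_{l}}$. By the previous paragraph, $(v_{1,2},v_{1,3})$ is a basis of $T_{1}$ and $(v_{2,1},v_{2,3})$ is a basis of $T_{2}$.

Suppose that $T_{1}\ne\ov{T_{2}}$. Then $T_{1}\cap\ov{T_{2}}=\C v_{1,2}$, and $H=T_{1}+\ov{T_{2}}$ is a hyperplane of $\C^{4}$. The plane $\ov{T_{3}}$ contains the vector $v_{1,3}\in T_{1}\setminus\ov{T_{2}}$ and, by \eqref{eq:meet}, a nonzero vector of $\ov{T_{2}}$. Hence $\ov{T_{3}}\subset H$. Exchanging the indices $1$ and $2$ gives $\ov{T_{3}}\subset T_{2}+\ov{T_{1}}=\ov H$. So $H$ contains $T_{3}+\ov{T_{3}}=\C^{4}$, a contradiction.

It follows that $J_{p_{2}}=-J_{p_{1}}$. When $x$ varies in a small ball of $\cA(V)\cap U$, the points $p_{1}$ and $p_{2}$ vary smoothly, and the sum of their arguments has derivative $J_{p_{1}}+J_{p_{2}}=0$. Hence $p_{2}=\tau^{2}\,\ov{p_{1}}$ for a fixed $\tau\in(S^{1})^{4}$. The planes $V$ and $\tau^{2}\ov V$ share a nonempty open subset, and so they coincide. Thus $\tau^{-1}V$ is real.
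\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefolds}]
The inequality in \eqref{item:real3} and its equality case are contained in Proposition \ref{prop:moment}. Example \ref{exm:symmetric} below gives a real $3$-plane in general position that attains the bound.

For \eqref{item:complex3}, set $M=\mvol(V)=\pi^{6}\alpha(V)$. For $x\in U$ and distinct $p,q\in V_{x}$, Lemma \ref{lem:harnack} allows us to write $\chi_{p,q}(c)=(c-1)g_{p,q}(c)$, with $g_{p,q}$ monic of degree $2$. In Theorem \ref{thm:inequality}, the terms with $p=q$ contribute $(1+c)^{3}M$. Subtracting them and dividing by $1-c$, we get
\begin{equation}\label{eq:quadratic}
\int_{U}\sum_{p\ne q}|g_{p,q}(c)|\,\dd x\le(c^{2}+4c+7)M
\end{equation}
for $-1\le c<1$. By Fatou's lemma, this also holds for $c=1$.

By Lemma \ref{lem:degree}, there are $N(x)^{2}/2$ ordered pairs with $\varepsilon_{p}\varepsilon_{q}=-1$. For such a pair, $g=g_{p,q}$ is nonnegative on $[-1,1]$ by Proposition \ref{prop:sign}, and this implies that
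\begin{displaymath}
\sqrt{g(1)}+\sqrt{g(-1)}\ge2.
\end{displaymath}
Indeed, if $g$ has no simple real root, then $g(c)\ge(c-b)^{2}$ on $\R$ for some real $b$. Otherwise, its roots are both at least $1$ or both at most $-1$, and so $g(-1)\ge4$ or $g(1)\ge4$.

We apply the triangle inequality for the $L^{2}$-norm on the space of these pairs, together with \eqref{eq:quadratic} for $c=\pm1$. This gives
\begin{displaymath}
2\Big(\frac12\int_{U}N^{2}\,\dd x\Big)^{1/2}\le\sqrt{12M}+\sqrt{4M}.
\end{displaymath}
Hence $\int N^{2}\,\dd x\le(8+4\sqrt3)M$, and the statement follows from \eqref{eq:cs}.
\end{proof}

\section{Relation to earlier work and more examples}\label{sec:examples}

For $n=1$, the polynomial $\chi_{p,q}$ is $c-\operatorname{tr}(J_{p}J_{q})/2$, and Proposition \ref{prop:sign} gives
\begin{displaymath}
\sum_{p,q\in V_{x}}|\chi_{p,q}(0)|=\det\Big(\sum_{p\in V_{x}}\varepsilon_{p}J_{p}\Big).
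\end{displaymath}
Up to a constant factor, this is the density of the Monge--Amp\`ere measure computed in \cite{PR04}. Every pair of sheets contributes at least $1$ to it. For $n\ge2$ this is no longer automatic, and Lemma \ref{lem:harnack} is what restores it in the cases of Proposition \ref{prop:moment}.

The earlier lower bounds in \cite[\S 3.1]{Mik17} and \cite[Theorem A]{Nis26b} divide the multivolume by a bound for $N$, namely the intersection number of $V$ with its image under $z\mapsto1/\ov z$. For a complete intersection in $\P^{2n}$ in general position, this number is $\binom{2n}{n}\alpha(V)$. For these varieties, the bound in Corollary \ref{cor:general} is the earlier one multiplied by $\mvol(V)/\pi^{2n}$. In the multiHarnack case, this factor is $\alpha(V)$, the square of the degree.

Nisse proved that $N$ is divisible by $4$ for real smooth complete intersections with $n\ge2$, which gives an upper bound for the volume with the constant $1/4$ \cite{Nis26a}. We used the case $n=2$ of this divisibility in the proof of Theorem \ref{thm:surfaces}. Real surfaces whose amoebas have maximal volume are the subject of \cite{RS26}. By Theorem \ref{thm:surfaces}, every real multiHarnack surface has $\vol(\cA(V))=\pi^{4}\alpha(V)/4$.

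The following linear spaces are the symmetric powers of real lines studied in \cite{Nis26a}. They show that Theorem \ref{thm:inequality} is sharp for all $n$ and $c$.

\begin{example}\label{exm:symmetric}
Let $b_{1},\dots,b_{2n}$ be distinct real numbers. Let $V$ be the set of points $(f(b_{1}),\dots,f(b_{2n}))\in\T$, where $f$ runs over the monic complex polynomials of degree $n$. It is a real $n$-plane in general position.

The numbers $|f(b_{j})|$ determine the monic polynomial $f\ov f$ of degree $2n$. A general fiber of $\Log|_{V}$ thus corresponds to the choices of one root in each of $n$ pairs of conjugate roots. So $N=2^{n}$ almost everywhere on the amoeba and, by Lemma \ref{lem:planes},
\begin{displaymath}
\vol(\cA(V))=\frac{\pi^{2n}}{2^{n}}.
\end{displaymath}
The tangent space at $f$ is spanned by the vectors $(1/(b_{j}-s))_{j}$, where $s$ runs over the roots of $f$. If $q$ is obtained from $p$ by conjugating $k$ roots, then $\R^{2n}$ is a direct sum of $n$ invariant planes, with $J_{q}=-J_{p}$ on $k$ of them and $J_{q}=J_{p}$ on the others. Hence, for $c\in[-1,1]$,
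\begin{displaymath}
\sum_{q\in V_{x}}|\chi_{p,q}(c)|=\sum_{k=0}^{n}\binom nk(1-c)^{k}(1+c)^{n-k}=2^{n},
\end{displaymath}
and equality holds in Theorem \ref{thm:inequality}.
\end{example}

It was stated in \cite[Theorem 1.2(ii)]{NP17} that the amoeba of a generic real $n$-plane always has volume $\pi^{2n}/2^{n}$. Nisse showed that the proof fails for $n\ge3$: a real $n$-plane in general position with $N=2^{n}$ almost everywhere on its amoeba is a symmetric power of a real line, and for $n=3$ these form a family of codimension $2$ \cite[\S 1]{Nis26a}. As he notes, this does not by itself decide the volume formula. Combining his classification with Theorem \ref{thm:threefolds}\eqref{item:real3} decides it for $n=3$.

\begin{corollary}\label{cor:np}
Let $V\subset(\C^{\times})^{6}$ be a real $3$-plane in general position that is not a symmetric power of a real line. Then $\vol(\cA(V))>\pi^{6}/8$.
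\end{corollary}

The next example shows that the multiHarnack hypothesis cannot be removed from Theorems \ref{thm:surfaces} and \ref{thm:threefolds}, and that Corollary \ref{cor:general} is optimal up to a factor depending only on $n$.

\begin{example}\label{exm:fermat}
Let $V$ be as in Example \ref{exm:symmetric}. For $k\ge1$, let $V_{k}$ be its preimage under the map $z\mapsto z^{k}$. This real variety is irreducible, because the coordinates of $V$ have simple zeros along distinct hyperplanes. We have that
\begin{displaymath}
\alpha(V_{k})=k^{2n},\quad\mvol(V_{k})=\pi^{2n},\quad\vol(\cA(V_{k}))=\frac{\pi^{2n}}{2^{n}k^{2n}}=\frac{\mvol(V_{k})^{2}}{2^{n}\pi^{2n}\alpha(V_{k})}.
\end{displaymath}
\end{example}

\begin{remark}\label{rem:limits}
For a multiHarnack surface, $N$ only takes the values $0,2,4,6$ on $U$. The first inequality in \eqref{eq:moment} then reads
\begin{displaymath}
\vol(\{N=2\})\ge3\vol(\{N=6\}),
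\end{displaymath}
which shows how the region with six sheets in Example \ref{exm:six} is compensated.

It is natural to ask whether $\pi^{2n}/2^{n}$ is the minimal volume for $n$-planes in every dimension. Our argument does not decide this. If $J$ and $J'$ are anticommuting complex structures on $\R^{4}$, then $\chi_{J,J'}(c)=c^{2}$ by \eqref{eq:square}. So the bound $|\chi_{J,J'}(0)|\ge1$ can fail as soon as two roots are not forced to lie in $\{1,-1\}$. With the roots supplied by Lemma \ref{lem:harnack}, this is the situation for non-real threefolds and for all $n\ge4$.
\end{remark}

\end{document}
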